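\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\height}{ht}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
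\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}

\title{Terminal and $F$-regular singularities of moduli spaces\\ of sheaves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that moduli stacks of semistable sheaves of large discriminant on a smooth projective surface have terminal singularities in every characteristic $p$ not dividing the rank, and that they are strongly $F$-regular once $p$ exceeds a bound independent of the discriminant. It follows that, for coprime rank and degree, the moduli spaces on a canonically polarized surface are of general type in each such characteristic. Both statements about singularities come from a lower bound, uniform in $p$, for the $F$-pure threshold of the Nash ideal.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth connected projective surface over an algebraically closed field $k$, with canonical bundle $K$, a very ample divisor $H$, and a line bundle $Q$. Consider the stack $\cM^{ss}(\Delta)$ of $H$-semistable torsion-free sheaves of rank $r\geq2$, determinant $Q$ and discriminant $\Delta=2rc_2-(r-1)c_1^2$. Deformation theory bounds the number of local equations of this stack, but says little about the equations themselves. The basic problem is to decide whether the singularities they define are canonical, for then the Kodaira dimension of the moduli space can be read off from a determinant line bundle; see \cite[Chapter 11]{HL} and \cite{Ya1,Ya2}.

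The following is known:
\begin{itemize}
\item Over $\mathbb C$, the moduli space is generically smooth for $\Delta\gg0$, and its stable locus is a normal local complete intersection \cite{Do,Zuo,GL,OG}.
\item Generic smoothness and irreducibility for $\Delta\gg0$ extend to positive characteristic \cite{La3}.
\item Over $\mathbb C$, stable sheaves give canonical singularities under suitable hypotheses on Enriques surfaces and on certain elliptic surfaces; see \cite{Ya1,Ya2}.
\end{itemize}
The last results rest on the quadratic terms of the equations. These terms do not suffice in general: Yamada \cite{Ya1} found, for every large $c_2$, hypersurface singularities of the moduli space whose quadratic term has rank one.

In this paper we treat arbitrary surfaces in characteristic $p>0$. Fix an integer $B$, and assume throughout that
\begin{equation}\label{standing}
p\nmid r\qquad\text{and}\qquad H^2,\ |Q\cdot H|,\ |Q^2|\leq B .
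\end{equation}
Local properties of a stack are understood as properties of its smooth charts.

\begin{thm}\label{A}
For every $N$ there is $\Delta_0=\Delta_0(r,B,N)$ such that, for $\Delta\geq\Delta_0$, the stack $\cM=\cM^{ss}(\Delta)$ is a normal local complete intersection of the expected dimension and
$$\mld(\Sing\cM;\cM)\geq N .$$
In particular, $\cM^{ss}(\Delta)$ and the moduli space of stable sheaves have terminal singularities for $\Delta\gg0$.
\end{thm}

In positive characteristic a terminal hypersurface need not even be $F$-pure, as the example $\sum_{i=1}^n x_i^{p+1}=0$ with $n\gg p$ shows. For moduli of sheaves we obtain the stronger conclusion after excluding finitely many primes, the same ones for all $\Delta$:

\begin{thm}\label{B}
There are $p_0$ and $\Delta_0$, depending only on $r$ and $B$, such that $\cM^{ss}(\Delta)$ is strongly $F$-regular whenever $p\geq p_0$ and $\Delta\geq\Delta_0$.
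\end{thm}

\begin{rem}
Neither theorem would follow by reduction modulo $p$ from a statement over $\mathbb C$, since the primes excluded by such a reduction depend on $\Delta$. We need $p\nmid r$ to split off the trace, and we do not treat the case $p\mid r$.
\end{rem}

Theorem~\ref{A} determines the Kodaira dimension in the following situation:

\begin{cor}\label{C}
Suppose that $K$ is ample, that $H$ is a multiple of $K$, and that $r$ is prime to $p$ and to $Q\cdot K$. Then for $\Delta\gg0$ every component of the moduli space of semistable sheaves is a terminal projective variety of general type.
\end{cor}

Over $\mathbb C$, Li \cite{Li} proved that rank two moduli spaces with large $c_2$ on a minimal surface of general type are of general type, assuming a parity condition and the existence of a reduced canonical curve. He uses a holomorphic two-form to bypass the singularities. Our argument needs no section of $K$.

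As in the work of Musta\c t\u a \cite{Mu} and Ein--Musta\c t\u a \cite{EM}, we control discrepancies through the codimension of the jets having high contact with the Nash ideal. We need three ingredients:
\begin{itemize}
\item The description of the Nash ideal as the ideal of maximal minors of a matrix presenting the obstruction module.
\item Explicit deformations on which these minors are large, available when the sheaf restricts badly to some member of a pencil of curves.
\item For the remaining sheaves, equations of bounded degree in $O(\Delta)$ variables, to which we apply the multiplicity inequality of \cite{dFEM,TW}.
\end{itemize}

Section~\ref{thresholds} recalls $F$-pure thresholds and gives criteria for terminality and $F$-regularity. Section~\ref{minors} contains lower bounds for thresholds. In Section~\ref{obstructed} we review the deformation theory of sheaves and bound the dimension of the obstructed locus. Section~\ref{estimate} proves the main estimate, and Section~\ref{final} deduces the results above.

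\section{Thresholds and discrepancies}\label{thresholds}

From now on $k$ has characteristic $p>0$, and $q$ denotes a power of $p$.

\subsection{$F$-pure thresholds}

For an ideal $\fa$ of a power series ring $(P,\fm)$ over $k$, put
$$\nu(\fa;q)=\sup\{s:\fa^s\not\subset\fm^{[q]}\},\qquad
\fpt(\fa)=\lim_q\frac{\nu(\fa;q)}q=\sup_q\frac{\nu(\fa;q)}q .$$
Both are infinite for the unit ideal. We use the following standard facts; see \cite{TW,MTW}.
\begin{enumerate}
\item[(F1)] If $P\to S$ is a local map of power series rings, then $\nu(\fa;q)\geq\nu(\fa S;q)$.
\item[(F2)] We have $\nu(\fa+\fb;q)\leq\nu(\fa;q)+\nu(\fb;q)$. Adjoining a variable to $P$ does not change $\nu$, and adjoining it to both $P$ and $\fa$ adds $q-1$.
\item[(F3)] For an ideal sheaf on a smooth variety and fixed $q$, the function $\nu$ is lower semicontinuous on closed points.
\item[(F4)] If $\fa$ has at most $j$ generators, then $\nu(\fa;q)\geq q\fpt(\fa)-j$.
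\item[(F5)] We have $\fpt(\fa)\leq\height\fa$. On a smooth variety, $\fpt\leq\lct$.
\item[(F6)] If $\fa$ is $\fm$-primary and $n=\dim P$, its multiplicity is at least $(n/\fpt(\fa))^n$.
\end{enumerate}
The last statement is due to Takagi and Watanabe \cite{TW}, and is the analogue of the inequality of \cite{dFEM}.

\subsection{The Nash ideal and jets}

Let $T$ be a normal local complete intersection of dimension $n$. The image of $\Omega^n_T\to\omega_T$ is $\Jac_T\cdot\omega_T$; that is, the Nash ideal equals the Jacobian ideal \cite[Section 9]{EM}. A prime divisor $D$ on a normal variety $Y$ with a birational morphism to $T$ has log discrepancy $a(D)=1+\operatorname{ord}_DK_{Y/T}$. We write $\mld(\Sing T;T)$ for the infimum of $a(D)$ over divisors with center in $\Sing T$. Thus $T$ is terminal if this number exceeds $1$.

Zhu \cite{Zhu} proved that for a closed subscheme $Z$ of a smooth variety $U$ over a perfect field, the jet schemes satisfy
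\begin{equation}\label{zhu}
\lct(U,Z)=\inf_{m\geq1}\frac{\codim(Z_{m-1},U_{m-1})}m .
\end{equation}

\begin{lem}\label{jets}
Let $T$ be a normal local complete intersection of codimension $e$ in a smooth variety $U$, and let $\fa\subset\cO_U$ be the preimage of $\Jac_T$. If $\lct(U,\fa)\geq\lambda\geq e+1$, then $\mld(\Sing T;T)\geq\lambda-e-1$.
\end{lem}

\begin{proof}
Let $D\subset Y\to T$ have center in $\Sing T$. Shrink $Y$ so that $Y$ and $D$ are smooth, $\Jac_T\cO_Y=\cO_Y(-mD)$, and $\Omega^n_T$ generates $\omega_Y(-\kappa D)$. Then $m\geq1$ and $a(D)=\kappa+1-m$.

The $(m-1)$-jets of $Y$ centered on $D$ form a smooth variety of dimension $mn-1$, which maps to $V(\fa)_{m-1}$. Along an arc transverse to $D$, the Jacobian matrix of $Y\to U$ has elementary divisors $t^{\alpha_1},\dots,t^{\alpha_n}$ with $\sum\alpha_i=\kappa$. Its reduction modulo $t^m$ is the differential of $Y_{m-1}\to U_{m-1}$ at the truncated arc, so this differential has kernel of dimension at most $\kappa$. Hence $\dim V(\fa)_{m-1}\geq mn-1-\kappa$. Now \eqref{zhu} gives $m\lambda\leq me+\kappa+1$, that is, $a(D)\geq m(\lambda-e-1)$.
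\end{proof}

\subsection{A criterion for $F$-regularity}

The next lemma is a Frobenius counterpart of the criterion for rational hypersurface singularities in \cite{CM}.

\begin{lem}\label{freg}
Let $I\subset P$ be generated by a regular sequence $f_1,\dots,f_e$, and let $\fa\subset P$ be the preimage of the Jacobian ideal of $P/I$. If $\nu(\fa;p)>2e(p-1)$, then $P/I$ is strongly $F$-regular.
\end{lem}

\begin{proof}
The ring $P/I$ becomes regular after inverting any element of $\fa$. By Glassbrenner's criterion \cite{Gl}, it therefore suffices to show that $\fa\,(f_1\cdots f_e)^{p-1}\not\subset\fm^{[p]}$. Suppose otherwise. We claim that
$$\fa^{2s+1}I^{e(p-1)-s}\subset\fm^{[p]}\qquad(0\leq s\leq e(p-1)).$$
The last of these inclusions contradicts the hypothesis. The first holds because $I^{e(p-1)}\subset((f_1\cdots f_e)^{p-1})+I^{[p]}$.

Assume the claim for some $s<e(p-1)$. Take $u\in\fa^{2s+2}$, $c\in\fa$, and a monomial $f^\alpha$ with $|\alpha|=e(p-1)-s-1$. Some $\alpha_i$ is at most $p-2$. By Cramer's rule there is a derivation $\partial$ of $P$ with $\partial f_i\equiv c$ and $\partial f_l\equiv0$ modulo $I$ for $l\neq i$. Then
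$$\partial(uf_if^\alpha)\equiv(\alpha_i+1)\,ucf^\alpha\pmod{\fa^{2s+1}I^{|\alpha|+1}} .$$
Since $uf_if^\alpha\in\fm^{[p]}$ and derivations preserve $\fm^{[p]}$, we get $ucf^\alpha\in\fm^{[p]}$. This is the claim for $s+1$.
\end{proof}

\section{Ideals of minors}\label{minors}

Let $\Phi\neq0$ be a finite-dimensional vector space and $S$ a power series ring. A \emph{row} is a linear map $\rho:\Phi\to S$. For a set $\cR$ of rows, let $\fd(\cR)\subset S$ be the ideal generated by the determinants of $\dim\Phi$ rows from $\cR$.

\begin{lem}\label{window}
Let $S=k[[u_1,\dots,u_N]]$, where each $u_i$ is a tuple of variables and $N\geq n\dim\Phi$. Let $\cR_i\subset\cR$ consist of rows with values in $k[[u_1,\dots,u_i]]$, and let $C\geq1$. Suppose that for each $i$ and each $0\neq\phi\in\Phi$ there is $\rho\in\cR_i$ such that $\rho(\phi)(0,\dots,0,u_i)$ has order at most $C$. Then
$$\nu(\fd(\cR);q)\geq n\lfloor(q-1)/C\rfloor\geq n(q/C-1).$$
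\end{lem}

\begin{proof}
We will substitute $u_i=w_iv_i$, with $w_i$ a single variable and $v_i$ a constant vector; by (F1) this is harmless. Give $k[[w_1,\dots,w_N]]$ the valuation with values in $\mathbb Z^N$ that takes the lexicographically least exponent. The value of a tensor is the least value of its coordinates. Let $\epsilon_i$ be the value of $w_i$.

For $i\leq\dim\Phi$ we choose $v_i$ and $\rho_i\in\cR_i$ inductively so that $\rho_1\wedge\dots\wedge\rho_i$ has value $\sum_{l\leq i}\alpha_l\epsilon_l$ with $0\leq\alpha_l\leq C$. Suppose $\omega=\rho_1\wedge\dots\wedge\rho_{i-1}$ has been chosen. Over the fraction field of $k[[w_1,\dots,w_{i-1}]]$, take a vector $\psi$ of value zero killed by $\rho_1,\dots,\rho_{i-1}$. Its reduction is a nonzero $\phi\in\Phi$. Choose $\rho_i$ and $v_i$ so that $\rho_i(\phi)(0,\dots,0,w_iv_i)$ has order $\alpha\leq C$.

This series differs from $\rho_i(\psi)$ by terms whose values exceed every multiple of $\epsilon_i$. So $\rho_i(\psi)$ has value $\alpha\epsilon_i$. Contracting $\omega\wedge\rho_i$ with $\psi$ gives $\pm\rho_i(\psi)\omega$, whence
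$$\operatorname{val}(\omega)\leq\operatorname{val}(\omega\wedge\rho_i)\leq\operatorname{val}(\omega)+\alpha\epsilon_i .$$
This completes the induction.

Apply this construction to $n$ consecutive blocks of $\dim\Phi$ indices, each time setting the variables of the earlier blocks to zero. Doing so does not change the value of a series that remains nonzero. We obtain $n$ minors whose initial monomials involve disjoint sets of variables, with exponents at most $C$. The product of their $\lfloor(q-1)/C\rfloor$-th powers is not in $\fm^{[q]}$.
\end{proof}

\begin{cor}\label{linear}
Suppose that $\dim\Phi\leq h$ and that the rows in $\cR$ take values in the maximal ideal. If, for each $\phi\neq0$, the linear parts of the $\rho(\phi)$ span a space of dimension greater than $nh^3$, then $\nu(\fd(\cR);q)\geq n(q-1)$.
\end{cor}

\begin{proof}
A nonzero product of minors of the linear parts is the leading form of the corresponding product of minors. We may therefore assume that all entries are linear forms on a vector space $V$.

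For $i\leq nh$ we choose sets $\cR_i$ of at most $h$ rows as follows. Let $V_i\subset V$ be the common kernel of the entries of $\cR_1,\dots,\cR_{i-1}$. It has codimension at most $nh^3$, so $\phi\mapsto(\rho(\phi)|_{V_i})_{\rho\in\cR}$ is injective. Choose $\cR_i$ so that this map remains injective. After pulling back along the sum map $\bigoplus V_i\to V$, Lemma~\ref{window} applies with $C=1$.
\end{proof}

We also need a bound that uses only degrees and heights.

\begin{lem}\label{bezout}
Let $Z\subset\mathbb A^n$ be defined by equations of degree at most $\delta$. Suppose that $\widehat\cO_{Z,z}\cong P/\fa$, with $\dim P\leq n$ and $\height\fa=N$. Then for $1\leq j\leq N$,
$$\nu(\fa;q)\geq\tfrac12\,j\,\delta^{-n/N}q-j .$$
\end{lem}

\begin{proof}
Choose $n-\dim P$ of the equations with independent differentials at $z$. They define a smooth germ containing $Z$, whose completed local ring we may identify with $P$, compatibly with $\fa$. Cut it by $\dim_zZ$ general hyperplanes through $z$. On the resulting smooth germ of dimension $N$, any $N$ general linear combinations of the equations generate a parameter ideal.

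By B\'ezout's theorem this ideal has multiplicity at most $\delta^n$, so by (F6) its threshold is at least $N\delta^{-n/N}$. Divide its generators into at most $2N/j$ groups of size at most $j$. By (F2), one group generates an ideal of threshold at least $\frac12j\delta^{-n/N}$. Now apply (F4) and (F1).
\end{proof}

\section{Obstructed sheaves}\label{obstructed}

We will degenerate sheaves to unstable ones, so we enlarge the stack. For $b\geq B$, let $\cM_b$ be the stack of torsion-free sheaves $E$ of rank $r$ with $\mu_{\max}(E)\leq b$, together with an isomorphism $\det E\cong Q$. Slopes are taken with respect to $H$. The part $\cM_b(\Delta)$ of discriminant $\Delta$ contains $\cM^{ss}(\Delta)$ as an open substack.

The word \emph{bounded} and the symbol $O(\cdot)$ refer to constants depending only on $r$, $B$, $b$ and on previously fixed auxiliary constants. They never depend on $k$, $X$ or $\Delta$. The pairs $(X,H)$ satisfying \eqref{standing} lie in a family of finite type over $\mathbb Z$, so their numerical and cohomological invariants are bounded. So is $Q\cdot K$, by the Hodge index theorem.

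\subsection{Deformation theory}

We say that a torsion-free sheaf has \emph{bounded slopes} if its rank, $\mu_{\max}$ and $\mu_{\min}$ are bounded. This property passes to subsheaves and torsion-free quotients of bounded degree. In particular it passes to kernels and images of maps between such sheaves.

\begin{lem}\label{homs}
If $G$ and $G'$ have bounded slopes, then $\dim\Hom(G,G')$ is bounded.
\end{lem}

\begin{proof}
This follows from results of Langer. The divisor $A=K+4H$ is nef and $T_X(A)$ is globally generated. By \cite[Corollary 2.5]{La1}, the normalized extremal slopes of the Frobenius pullbacks of a sheaf of rank $s$ differ from its own extremal slopes by at most $(s-1)A\cdot H/(p-1)$. The limiting slopes are additive under tensor product \cite[Theorems 2.7 and 6.1]{La1}. Hence $\mu_{\max}(G^*\otimes G'^{**})$ is bounded above. Finally, by \cite[Theorem 3.3]{La2}, $h^0$ of a torsion-free sheaf is bounded in terms of its rank, its $\mu_{\max}$ and $H^2$.
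\end{proof}

A subscript $0$ denotes the traceless part. For $E\in\cM_b(\Delta)$ put
$$h(E)=\dim\Ext^2(E,E)_0=\dim\Hom(E,E\otimes K)_0 .$$
By Lemma~\ref{homs} and the formula $\chi(E,E)=r^2\chi(\cO_X)-\Delta$, the number $h(E)$ is bounded, $\Delta$ is bounded below, and $\dim\Ext^1(E,E)_0=\Delta+O(1)$.

The miniversal deformation ring of $E$ in $\cM_b$ is $R_E=P/I$, where $P$ is a power series ring in $\dim\Ext^1(E,E)_0$ variables and $I\subset\fm^2$ has at most $h(E)$ generators; see \cite{Ar} and \cite[Sections 2.A and 4.5]{HL}. The completed local rings of smooth charts at $E$ are power series rings over $R_E$. Since $p\nmid r$, an infinitesimal deformation of $\cO_X$ has a unique $r$-th root. So the deformations of $E$ with arbitrary determinant are the product of these deformations with those of $\cO_X$.

For a family $\cE$ over a Noetherian ring $A$, the \emph{obstruction module} $\Ob(\cE)=\Ext^2(\cE,\cE)_0$ commutes with base change. Relative Serre duality gives, for every $A$-module $N$,
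\begin{equation}\label{duality}
\Hom_A(\Ob(\cE),N)=\Hom(\cE,\cE\otimes K\otimes_AN)_0 .
\end{equation}

\begin{dfn}
The \emph{obstruction ideal} $\fa_E\subset P$ is the preimage of $\Fitt_0\Ob(\cE)\subset R_E$, where $\cE$ is the miniversal family. We write $\Sigma(\Delta)\subset\cM_b(\Delta)$ for the closed substack defined by this Fitting ideal. Its points are the sheaves with $h(E)>0$.
\end{dfn}

\subsection{The dimension of the obstructed locus}

Bounds of the following kind are due to Donaldson, Zuo, Gieseker--Li, O'Grady and Langer \cite{Do,Zuo,GL,OG,La3}. We include a proof because we need unstable sheaves and constants independent of $p$. Passing to the spectral surface is an idea of \cite{Do}.

\begin{prop}\label{codim}
There is $c=c(r,B,b)>0$ such that $\dim\Sigma(\Delta)\leq(1-c)\Delta+O(1)$. Consequently $\height\fa_E\geq c\Delta-O(1)$ for $E\in\Sigma(\Delta)$.
\end{prop}

\begin{proof}
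The second assertion follows from the first, since automorphism groups have bounded dimension. We first treat the locus of locally free sheaves.

Take a component of the reduced obstructed locus in a smooth chart. On a dense open subset $\Ob$ is locally free, so by \eqref{duality} we may choose a family of nonzero traceless maps $\phi:E\to E\otimes K$. At a bounded cost in dimension, pass to a smooth subvariety $T$ on which the characteristic polynomial of $\phi$ is constant. At a general point $E$ of $T$, let $V'\subset V=\Ext^1(E,E)$ be the image of the Kodaira--Spencer map. The kernel of that map has dimension at most the relative dimension of the chart. It thus suffices to prove that $\codim V'\geq c\Delta-O(1)$.

Resolve a reduced component of the spectral surface. We get a generically finite map $\pi:Y\to X$ from a smooth projective surface and an eigenvalue $\theta\in H^0(\pi^*K)$. The maps $\pi$ can be taken in finitely many families of finite type over $\mathbb Z$. Indeed, surfaces with a characteristic polynomial form such a family; resolve at its geometric generic points, spread out, and use Noetherian induction.

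Put $G=\pi^*E$, and let $G_1$ and $G_2$ be the kernel and image of $\phi-\theta$ on $G$. Both have positive rank, since a nonzero traceless map is not scalar. After shrinking $T$ they form flat families. Hence $V'$ maps to zero in $\Ext^1(G_1,G_2)$.

The sheaf $\pi_*G=E\otimes\pi_*\cO_Y$ has bounded slopes. So does the kernel $\pi_*G_1$ of $\pi_*G\to\pi_*G\otimes K$. So does $\pi_*G_2\subset\pi_*G\otimes K$, which contains the image and has the same rank. A line bundle on $Y$ from a bounded family embeds in a bounded multiple of $\pi^*H$. By Lemma~\ref{homs} and Serre duality, all groups $\Hom$ and $\Ext^2$ between bounded twists of $G,G_1,G_2$ therefore have bounded dimension.

Choose a bounded multiple $L$ of $\pi^*H$ and a surjection $\cO_X^m\to\pi_*L$, with $m$ bounded and with kernel $J$. Consider
\begin{multline*}
V^{\oplus m}\to H^1(\sEnd E\otimes\pi_*L)\to\Ext^1(G,G\otimes L)\\
\to\Ext^1(G,G_2\otimes L)\to\Ext^1(G_1,G_2\otimes L).
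\end{multline*}
The four cokernels embed in $H^2(\sEnd E\otimes J)$, $H^0(\sEnd E\otimes R^1\pi_*L)$, $\Ext^2(G,G_1\otimes L)$ and $\Ext^2(G_2,G_2\otimes L)$, all of bounded dimension. The composite kills $V'^{\oplus m}$. Thus
\begin{equation}\label{chi}
-\chi(G_1,G_2\otimes L)\leq m\codim V'+O(1).
\end{equation}

Let $r_i$ be the rank of $G_i$. Put $\delta_i=\Delta(G_i)/r_i^2$ and $\xi=c_1(G_2)/r_2-c_1(G_1)/r_1$. Riemann--Roch and the additivity of the Chern character give
\begin{align*}
-\chi(G_1,G_2\otimes L)&=\tfrac12r_1r_2\bigl(\delta_1+\delta_2-\xi^2-\xi\cdot(2L-K_Y)\bigr)+O(1),\\
(\deg\pi)\,\Delta&=rr_1\delta_1+rr_2\delta_2-r_1r_2\xi^2 .
\end{align*}
The $\delta_i$ are bounded below, because $\chi(G_i,G_i)$ is bounded above. Since $\xi\cdot\pi^*H$ is bounded, the Hodge index theorem shows that $-\xi^2$ is bounded below and that $|\xi\cdot(2L-K_Y)|\leq-\xi^2/2+O(1)$. So the left side of \eqref{chi} is at least $\Delta/(4r^2)-O(1)$. This settles the locally free case, and we may assume $c\leq1/4$.

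In general, if $E$ is obstructed then so is $E^{**}$. If $E^{**}/E$ has length $\ell$, then $\Delta(E^{**})=\Delta-2r\ell$. The scheme of length $\ell$ quotients of a rank $r$ bundle has dimension $(r+1)\ell$; this holds in every characteristic, because commuting pairs of $\ell\times\ell$ matrices form a variety of dimension $\ell^2+\ell$ \cite{MT}. These sheaves therefore form a locus of dimension at most
$$(1-c)(\Delta-2r\ell)+(r+1)\ell+O(1)\leq(1-c)\Delta+O(1).\qedhere$$
\end{proof}

\section{The threshold of the obstruction ideal}\label{estimate}

This section is devoted to the following estimate.

\begin{thm}\label{main}
For every positive integer $\lambda$ there are $j$ and $\Delta_0$, depending only on $r,B,b,\lambda$, such that
$$\nu(\fa_E;q)\geq\lambda q-j$$
for all $q$ and all $E\in\cM_b(\Delta)$ with $\Delta\geq\Delta_0$.
\end{thm}

We may assume that $h(E)>0$, since otherwise $\fa_E$ is the unit ideal.

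\subsection{Reduction to split sheaves}

\begin{dfn}
We call $E$ \emph{split} if it has a decomposition $E=\bigoplus E_i$, possibly with one summand, such that every nonzero map $E_i^{**}\to E_l^{**}\otimes K$ is generically an isomorphism.
\end{dfn}

\begin{lem}\label{split}
It suffices to prove Theorem~\ref{main}, for all $b$ and $\lambda$, for split sheaves.
\end{lem}

\begin{proof}
Begin with the trivial decomposition of $E$. Suppose a nonzero map $E_i^{**}\to E_l^{**}\otimes K$ is not generically an isomorphism. Its kernel or its image gives a proper nonzero saturated subsheaf, of bounded degree, of $E_i$ or $E_l$. Degenerate that summand to the direct sum of the subsheaf and the quotient. After fewer than $r$ steps we reach a split specialization $E'$ of $E$ in $\cM_{b'}(\Delta)$, with $b'$ bounded.

Take a smooth chart $T$ with a point $t'$ representing $E'$. Embed it near $t'$ in a smooth variety $U$ of minimal dimension. Then $T$ is cut out by at most $h(E')$ equations, so its embedding dimension is everywhere at least $\dim U-h(E')$. Every neighborhood of $t'$ contains a point representing $E$. By (F2) and (F3),
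$$\nu(\fa_E;q)\geq\nu(\fa_{E'};q)-h(E')(q-1).$$
As $h(E')$ is bounded, the lemma follows.
\end{proof}

For the rest of the section $E$ is split. Put
$$W=E^{**},\qquad\Phi=\Hom(W,W\otimes K)_0\supset\Hom(E,E\otimes K)_0,$$
and fix a bound $h$ for $\dim\Phi$. The determinant of a nonzero map $E_i^{**}\to E_l^{**}\otimes K$ vanishes on a divisor of degree at most some bounded integer $d_0$. Fix a bounded $a\geq3$ with $aH^2>d_0$, and put $d=ad_0$.

Choose a general pencil in $|aH|$. It is a Lefschetz pencil \cite{Ka}, so each member has at most one singular point, which is a node. Each member is integral, since a decomposition $C_1+C_2$ would have $C_1\cdot C_2\geq a-1\geq2$ by the Hodge index theorem. By generality $E$ is locally free at the base points, and each member contains at most one point where $E$ is not locally free, and is smooth there. The choice of $a$ gives:
\begin{itemize}
\item[$(*)$] Let $0\neq\phi\in\Phi$ and let $F$ be a member of the pencil. Some component $E_i^{**}\to E_l^{**}\otimes K$ of $\phi$ is an isomorphism at the generic point of $F$. Moreover, $\phi|_F$ vanishes to order at most $d$ at every smooth point of $F$.
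\end{itemize}
We distinguish three cases according to the restrictions $E|_F$.

\subsection{Restrictions with large torsion}

\begin{prop}\label{torsion}
There is a bounded $\ell_0$ such that, if the torsion of some $E|_F$ has length at least $\ell_0$, then $\nu(\fa_E;q)\geq\lambda q-O(1)$.
\end{prop}

The torsion is supported at one point $o$. Choose formal coordinates $x,y$ at $o$ with $F=\{y=0\}$, and trivialize $W$ and $K$ there. Put $\Lambda=k[[x]]^r$, and let $\Lambda_j\subset\Lambda$ be the reduction modulo $y$ of
$$E^{(j)}=\{w\in k[[x,y]]^r:y^jw\in\widehat E_o\}.$$
Choose $n$ with $E^{(n)}=k[[x,y]]^r$. We obtain a chain of lattices $\Lambda_0\subset\dots\subset\Lambda_n=\Lambda$. The torsion of $E|_F$ and the module $\Lambda/\Lambda_0$ are the kernel and cokernel of $y$ on $(W/E)_o$, so they have the same length. We write $\bar\phi\in\End\Lambda$ for the restriction of $\phi\in\Phi$ to $y=0$.

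Let $S$ be a power series ring. A \emph{deformation of the chain} consists of matrices $g_0,\dots,g_n$ over $\varprojlim(S/\fm_S^i)((x))$, congruent to $1$ modulo $\fm_S$, with $g_j\Lambda_j\subset g_{j+1}\Lambda_{j+1}$ and $g_n\Lambda=\Lambda$. Here and below we suppress extension of scalars. The next lemma lifts such a deformation to $E$, in the manner of the cell decompositions of \cite{ES}.

\begin{lem}\label{lift}
Given a deformation of the chain, let $\cR$ be the $S$-module of rows $\Phi\to S$ generated by the coefficients of negative powers of $x$ in the entries of $g_j^{-1}\bar\phi g_j$, written in a basis of $\Lambda_j$, for all $j$. Then $\nu(\fa_E;q)\geq\nu(\fd(\cR);q)$.
\end{lem}

\begin{proof}
Choose square matrices $e_j$ whose columns lie in $E^{(j)}$ and reduce to a basis $\bar e_j$ of $\Lambda_j$, with $e_n=1$. Then $E^{(j)}=\langle e_j\rangle+yE^{(j+1)}$. Since $E^{(j)}\subset E^{(j+1)}$, there are matrices $M_{ij}$ over $k[[x,y]]$ with
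$$e_j=\sum_{i=j+1}^ny^{i-j-1}e_iM_{ij}.$$
Deform $M_{j+1,j}$ over $S[[x,y]]$ so that modulo $y$ it expresses $g_j\bar e_j$ in the basis $g_{j+1}\bar e_{j+1}$. Starting from $e_n'=g_n$, the same recursion defines matrices $e'_j$ which reduce to $e_j$ modulo $\fm_S$ and to $g_j\bar e_j$ modulo $y$.

Let $A$ be a local $S$-algebra of finite length. Put $\cE^{(n)}=A[[x,y]]^r$ and $\cE^{(j)}=\langle e'_j\rangle+y\cE^{(j+1)}$. The recursion shows that $\cE^{(j)}\subset\cE^{(j+1)}$. As $g_j\bar e_j$ is injective, an element of $\cE^{(j)}$ divisible by $y$ lies in $y\cE^{(j+1)}$. We thus have exact sequences
$$0\to\cE^{(n)}/\cE^{(j+1)}\xrightarrow{\,y\,}\cE^{(n)}/\cE^{(j)}\to\Lambda/g_j\Lambda_j\to0 .$$
The right-hand term is finite and free over $A$, and hence so is $\cE^{(n)}/\cE^{(0)}$. Keeping $W/E$ fixed away from $o$, we obtain a deformation of this quotient of $W$. Its kernel is a deformation $\cE$ of $E$ over $S$ with determinant $Q$.

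Every traceless map $\phi:\cE_A\to\cE_A\otimes K$ extends to an element of $\Phi\otimes A$, because $\cE_A=W\otimes A$ outside finitely many points. It preserves $\cE^{(j)}=(\cE^{(0)}:y^j)$, so $\bar\phi$ preserves $g_j\Lambda_j$. Thus $\phi$ is killed by $\cR$.

Apply this to trivial square-zero extensions and use \eqref{duality}. For $S$-modules $N$ of finite length we get natural injections $\Hom(\Ob(\cE),N)\to\Phi\otimes N$ with image killed by $\cR$. Hence $\Ob(\cE)$ is a quotient of $(\Phi^\vee\otimes S)/\cR$, and $\fd(\cR)\subset\Fitt_0\Ob(\cE)$. Conclude by versality and (F1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{torsion}]
For a matrix $\psi$ in $2\times2$ block form, put
$$\Theta(\psi,\beta)=\psi_{21}+\psi_{22}\beta-\beta\psi_{11}-\beta\psi_{12}\beta .$$
This is the lower left block of $g^{-1}\psi g$ for $g=\left(\begin{smallmatrix}1&0\\ \beta&1\end{smallmatrix}\right)$, and it vanishes exactly when $\psi$ preserves the graph of $\beta$. If it vanishes identically in the entries of $\beta$, then $\psi$ is scalar, and hence zero if it is traceless.

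Put $N=2h\lambda$ and $n_i=3^i(d+1)$.

\emph{Case 1: for some $j$, two consecutive exponents of the elementary divisors of $\Lambda_j\subset\Lambda$ differ by at least $n_{N+1}$.}
Choose an adapted basis of $\Lambda$, with increasing exponents, and divide it into two blocks at this gap. Take all the deforming matrices equal to $\left(\begin{smallmatrix}1&0\\ \beta&1\end{smallmatrix}\right)$, where $\beta=\sum_{i=1}^Nu_ix^{n_i}$ and the $u_i$ are matrices of variables. The coefficients of $x^m$ in $\Theta(\bar\phi,\beta)$ with $m<n_{N+1}$ belong to $\cR$.

Let $\cR_i$ consist of those with $m\leq2n_i+d$. They involve only $u_1,\dots,u_i$, and have degree at most two. If, for some $\phi$, they all vanish when $u_1=\dots=u_{i-1}=0$, then $\bar\phi\equiv0$ modulo $x^{d+1}$. By $(*)$ this forces $\phi=0$. Lemma~\ref{window} with $C=2$ gives $\nu(\fa_E;q)\geq\lambda q-2\lambda$.

In the remaining cases, the exponents of each $\Lambda_j$ differ from one another by at most $D=rn_{N+1}$. Thus $x^D\End\Lambda_j\subset\End\Lambda$. Put $M=D+d+\lambda h^3+1$.

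\emph{Case 2: some $\Lambda_{j+1}/\Lambda_j$ has length at least $r(M+2D)$.}
The least exponent of $\Lambda_j$ then exceeds the greatest exponent of $\Lambda_{j+1}$ by at least $M$. So we may take $g_i=1+\beta$ for $i\leq j$ and $g_i=1$ for $i>j$, where $\beta=\sum_{m=1}^Mu_mx^{-m}$ and the $u_m$ are $r\times r$ matrices of variables.

In a basis of $\Lambda$, the coefficients of $x^{-m}$ in $g_j^{-1}\bar\phi g_j$ with $m>D$ belong to $\cR$. They have no constant term, and their linear parts are the corresponding coefficients of $[\bar\phi,\beta]$. If $\phi\neq0$, the leading coefficient of $\bar\phi$ occurs in degree at most $d$ and fails to commute with some constant matrix $\beta_0$. The commutators $[\bar\phi,\beta_0x^{-m}]$ for $D+d<m\leq M$ have poles of distinct orders greater than $D$. Corollary~\ref{linear} gives $\nu(\fa_E;q)\geq\lambda(q-1)$.

\emph{Case 3: every $\Lambda_{j+1}/\Lambda_j$ has length less than $r(M+2D)$.}
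Put $C=d+2D+4$, $N'=Ch\lambda$ and $\ell_0=N'r(M+2D)$. There are then indices $j_1>\dots>j_{N'}$ with $\Lambda_{j_i}\neq\Lambda_{j_i+1}$.

For $j=j_i$, choose a lattice $\Lambda^+\subset\Lambda_{j+1}$ with a basis $v_1,\dots,v_r$ such that $\Lambda_j=\langle v_1,\dots,v_{r-1},xv_r\rangle$. With variables $u_i=(z,\beta_1,\dots,\beta_{r-1})$, define
$$\gamma_i(v_l)=v_l+\beta_lv_r\quad(l<r),\qquad\gamma_i(xv_r)=(x-z)v_r .$$
Then $\gamma_i\Lambda_j$ is the preimage in $\Lambda^+$ of the graph of $\beta$ in $\Lambda^+/(x-z)\Lambda^+$. Let $g_m=\gamma_1\cdots\gamma_i$, where $i$ is the number of chosen indices that are at least $m$. This is a deformation of the chain. Let $\cR_i$ be the rows coming from the index $j_i$; they involve only $u_1,\dots,u_i$.

Suppose that for some $\phi$ these rows all have order greater than $C$ when $u_1=\dots=u_{i-1}=0$. Then $\bar\phi$ preserves $\gamma_i\Lambda_j$ modulo $(u_i)^{C+1}$. The exponents of $\Lambda^+$ differ by at most $D+1$, so $\psi=x^{D+1}\bar\phi$ lies in $\End\Lambda^+$, and
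$$\Theta(\psi(z),\beta)\equiv0\pmod{(u_i)^{C+1}}.$$
It follows that $\psi\in x^{C-1}\End\Lambda^+$. Hence $\bar\phi\in x^{d+1}\End\Lambda$, and $\phi=0$ by $(*)$. Lemma~\ref{window} gives $\nu(\fa_E;q)\geq\lambda q-C\lambda$.
\end{proof}

\subsection{Very unstable restrictions}

On a member $F$ of the pencil we use the slope $\chi/\operatorname{rank}$. In the next case the quadratic terms of the equations suffice. As in \cite{Ya1}, they are governed by the commutator with $\phi$ on $\Ext^1(E,E)$.

\begin{prop}\label{unstable}
There is a bounded $\mu_0$ with the following property. If some $G=E|_F$ has torsion of length less than $\ell_0$, and $\bar G=G/\mathrm{torsion}$ has $\mu_{\min}(\bar G)<-\mu_0$, then $\nu(\fa_E;q)\geq\lambda(q-1)$.
\end{prop}

\begin{proof}
Lift a minimal presentation of the obstruction module to $P$. Its relations are rows $\Hom(E,E\otimes K)_0\to\fm$, and their maximal minors lie in $\fa_E$. By \eqref{duality}, the linear parts of the $\rho(\phi)$ vanish on a tangent vector $\xi$ exactly when $\phi$ extends along $\xi$. This means that $\phi\xi-\xi\phi=0$ in $\Ext^1(E,E\otimes K)$. Scalar classes commute with $\phi$. By Corollary~\ref{linear}, it suffices to show that $[\phi,-]$ has rank greater than $\lambda h^3$ on $\Ext^1(E,E)$ for each $\phi\neq0$.

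The connecting maps
$$\Hom(G,G(F))\to\Ext^1(E,E),\qquad\Hom(G,G\otimes K(F))\to\Ext^1(E,E\otimes K)$$
commute with $[\phi,-]$, and the second has bounded kernel by Lemma~\ref{homs}. So it is enough to show, for a given integer $\gamma$ and suitable $\mu_0$, that $[\phi,-]$ has rank at least $\gamma-O(1)$ on $\Hom(G,G(F))$. In this proof the terms $O(1)$ are independent of $\gamma$.

The summands $\bar G_i$ of $\bar G$ coming from the $E_i$ have slope at least $-c_0$, with $c_0$ bounded. Take $\mu_0=c_0+r\gamma$. As $\bar G$ has at most $r$ Harder--Narasimhan slopes, there are $\tau\leq-c_0$ and an exact sequence of nonzero torsion-free sheaves
$$0\to G'\to\bar G\to G''\to0,\qquad\mu_{\min}(G')\geq\tau,\quad\mu_{\max}(G'')\leq\tau-\gamma .$$
The sheaf $G'$ contains the maximal destabilizing subsheaf of each $\bar G_i$.

The curve $F$ is integral and Gorenstein, of bounded degree and genus. By Serre duality and Castelnuovo--Mumford regularity, a torsion-free sheaf on $F$ is globally generated once its $\mu_{\min}$ exceeds a bounded number. We may therefore choose line bundles $L_1,L_2$ of degrees $\tau-\gamma+O(1)$ and $\tau-O(1)$ such that $\sHom(G'',L_1)$ and $\sHom(L_2,G'(-\ell_0H))$ are globally generated. A nonzero section of $\cO_F(\ell_0H+F)$ killing the torsion of $G$ gives a generically bijective map $\bar G(-\ell_0H)\to G(F)$. Consider the composites
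$$G\to G''\xrightarrow{w}L_1\xrightarrow{s}L_2\xrightarrow{v}G'(-\ell_0H)\to G(F).$$
At the generic point, the commutator of $\phi$ with this map is $s\,[\phi,v\otimes w]$. If $[\phi,v\otimes w]\neq0$ for some $v$ and $w$, then varying $s$ gives $\gamma-O(1)$ independent commutators, as required.

Otherwise $\phi$ commutes generically with every endomorphism that kills $G'$ and has image in $G'$. It then preserves $G'$ and acts on $G'$ and $G''$ by the same scalar, which is zero because $\phi$ is traceless. So $\phi$ has a kernel on every $\bar G_i$, contrary to $(*)$.
\end{proof}

\subsection{Bounded restrictions}

If neither proposition applies, all the sheaves $E|_F$ have bounded regularity. We may assume $\Delta\geq1$.

\begin{prop}\label{equations}
Suppose that the sheaves $E|_F$ have bounded regularity. Then there is a scheme $Z\subset\mathbb A^n$, with $n=O(\Delta)$ and equations of degree at most $2h$, and a point $z\in Z$ such that
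$$\widehat\cO_{Z,z}\cong P[[w,s]]/(\fa_E+J).$$
Here $w$ and $s$ are tuples of variables, $w$ has length $h^1(\cO_X)$, $J\subset(w)$, and $\dim P[[w,s]]\leq n$.
\end{prop}

\begin{proof}
Blow up the base points of the pencil to get $\varpi:\widetilde X\to\mathbb P^1$. Since $E$ is locally free at these points, pulling back changes neither its deformations nor their $\Ext$ modules. We work on $\widetilde X$ and write $\cO(i,m)=\cO(iH)\otimes\varpi^*\cO(m)$.

\emph{Step 1: a small resolution.}
Consider torsion-free sheaves $G$ with the following properties: their restrictions to the fibers have bounded Hilbert polynomial and regularity, and $h^0(G(i,0))$ and $\chi(G(i,0))$ are $O(\Delta)$ for bounded $i$. The sheaf $G_0=E$ is one of them.

For a large bounded $i$, the sheaf $G(i,0)$ is relatively generated and has no higher direct image. Its direct image is a bundle of bounded rank whose $h^0$ and $\chi$ are $O(\Delta)$, so the degrees of its line bundle summands are $O(\Delta)$. Each $\cO_{\mathbb P^1}(l)$ with $l\geq0$ is generated by two sections. Hence $G$ is a quotient of boundedly many copies of $\cO(-i,-m)$, where $0\leq m=O(\Delta)$ and $H^1(G(i,m))=0$. The kernel has the same properties as $G$, by Mumford's regularity bound on the fibers.

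Repeating this gives exact sequences $0\to G_{l+1}\to A_l\to G_l\to0$ for $0\leq l\leq5$. Each $A_l$ is a sum of line bundles as above, and $H^1(\sHom(A_l,G_l))=0$.

\emph{Step 2: a chart.}
Let $T$ be the scheme of complexes $A_5\to\dots\to A_0$, and let $t$ be the point just constructed. The entries of the differentials lie in spaces of dimension $O(\Delta)$. So $T$ is defined by quadrics in $O(\Delta)$ variables.

By the local criterion of flatness, an infinitesimal deformation of the complex is exact at $A_1,\dots,A_4$ and has flat kernels and cokernels. It therefore defines a deformation of $E$. The resulting map of deformation functors is smooth: the obstruction to lifting $A_l\to G_l$ across a small extension lies in $H^1(\sHom(A_l,G_l))=0$, and we lift these maps in turn. Thus
$$\widehat\cO_{T,t}\cong P[[w,s]]/(I+J)$$
is a minimal presentation, where $k[[w]]/J$ is the completed local ring of the Picard scheme. Let $\cE$ and $\mathcal G_l$ be the deformations of $E$ and $G_l$ over this ring.

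\emph{Step 3: the obstruction module.}
Take $L=\cO(i,m)$ with $i$ large but bounded and $m=O(\Delta)$ large. Three general sections give a Koszul resolution $L^{\oplus3}\to(L^2)^{\oplus3}\to L^3$ of $\cO$. Tensor it with the complex $\sHom(A_{\leq3},A_{\leq5})$. By the choice of $L$, no term of the total complex has higher cohomology. Global sections give a complex $C^\bullet$ of free $\cO_T$-modules of rank $O(\Delta)$, whose differentials have entries of degree at most one.

Over $\widehat\cO_{T,t}$, the groups $\Ext^l$ between flat sheaves vanish for $l>2$. Hence $A_{\leq3}\simeq\cE\oplus\mathcal G_4[3]$ and $A_{\leq5}\simeq\cE\oplus\mathcal G_6[5]$. So $C^\bullet$ is quasi-isomorphic to the sum of $R\!\Hom(\cE,\cE)$ and three complexes of free modules in degrees $[-5,-3]$, $[-2,0]$ and $[3,5]$. Passing to minimal complexes, we see that the cokernel of $C^1\to C^2$ is the sum of $\Ob(\cE)$ and a free module.

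Delete basis vectors of $C^2$ that project to a basis of this free summand. What remains is a presentation matrix of $\Ob(\cE)$, which after reordering has the form
$$\begin{pmatrix}\Psi_{11}&\Psi_{12}\\ \Psi_{21}&\Psi_{22}\end{pmatrix},$$
with $\Psi_{11}$ invertible at $t$ and with $h(E)$ rows in the lower blocks. Introduce a matrix $Y$ of $O(\Delta)$ new variables, subject to the quadratic equations $Y\Psi_{11}=\Psi_{21}$. This does not change the local ring. Now $\Ob(\cE)$ is presented by $\Psi_{22}-Y\Psi_{12}$, whose maximal minors have degree at most $2h$. Adding these minors to the equations defines $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{split} and Propositions~\ref{torsion} and~\ref{unstable}, we may assume that Proposition~\ref{equations} applies. By Proposition~\ref{codim}, the ideal $\fa_E+J$ has height $N\geq c\Delta/2$ once $\Delta$ exceeds a bounded number. Hence $(2h)^{n/N}$ is at most a bounded constant $C$. Lemma~\ref{bezout} and (F2) give, for $1\leq j\leq N$,
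$$\nu(\fa_E;q)\geq\Bigl(\frac j{2C}-h^1(\cO_X)\Bigr)q-j .$$
Take a bounded $j\geq2C(\lambda+h^1(\cO_X))$, and then $\Delta_0\geq2j/c$.
\end{proof}

\section{Bounding minimal log discrepancies}\label{final}

Fix a bound $h\geq1$ for $h(E)$ on $\cM_b$. We first identify the obstruction ideal with the Nash ideal.

\begin{prop}\label{nash}
If $\Delta$ exceeds a bounded number, then $\cM_b(\Delta)$ is a normal local complete intersection of the expected dimension $\Delta-(r^2-1)\chi(\cO_X)$. For each $E$, the ideal $I$ is generated by a regular sequence of length $h(E)$, and $\fa_E$ is the preimage of the Jacobian ideal of $R_E$.
\end{prop}

\begin{proof}
By Theorem~\ref{main} and (F5) we may assume $\height\fa_E\geq h+2$ for all $E$. As $I$ has at most $h(E)$ generators, $\Sigma(\Delta)$ has codimension at least two in every component. Its complement is smooth of the expected dimension. Hence $\height I=h(E)$, and Serre's criterion gives normality.

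Write $R=R_E$, let $\cE$ be the miniversal family, and let $T^1$ be the cokernel of the Jacobian map $R^{\dim P}\to\Hom(I/I^2,R)$. For a module $N$ of finite length, $T^1\otimes N$ classifies square-zero extensions of $R$ by $N$. The obstruction to extending $\cE$ \cite[IV.3.1]{Il} defines a map
$$o:T^1\to\Ext^2(\cE,\cE)=\Ob(\cE)\oplus(H^2(\cO_X)\otimes R).$$
If $\cE$ extends across a square-zero extension, then after a twist it extends with determinant $Q$, and the extension splits by versality. Thus $o\otimes N$ is injective for all $N$ of finite length, and so $o$ is injective.

Since $R$ is reduced, $T^1$ is torsion and maps into $\Ob(\cE)$. Both modules have $h(E)$ minimal generators and $o\otimes k$ is injective. So $T^1\cong\Ob(\cE)$, and we conclude by taking Fitting ideals.
\end{proof}

Theorems~\ref{A} and~\ref{B} follow from the case $b=B$ of our final theorem.

\begin{thm}\label{sing}
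For every integer $N\geq2$ there are $\Delta_0=\Delta_0(r,B,b,N)$ and $p_0=p_0(r,B,b)$ such that the following hold for $\Delta\geq\Delta_0$.
\begin{enumerate}
\item Every smooth chart $T$ of $\cM_b(\Delta)$ is a normal local complete intersection with $\mld(\Sing T;T)\geq N$.
\item If $p\geq p_0$, then $T$ is strongly $F$-regular.
\end{enumerate}
\end{thm}

The stack of stable sheaves is a $\mu_r$-gerbe over its coarse space. Since $p\nmid r$, that space is \'etale locally a smooth chart, so the theorem applies to it. We deduce Corollary~\ref{C} before proving the theorem. Here \emph{general type} means that the canonical divisor is big on every normal projective birational model.

\begin{proof}[Proof of Corollary~\ref{C}]
All semistable sheaves are slope stable, and the moduli space $M$ is projective \cite{La2}. It is terminal by Theorem~\ref{sing}, so it suffices to show that $\omega_M$ is big on each component. We follow the usual argument with determinant line bundles \cite{Do,Li}, \cite[Chapter 8]{HL}.

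First, locally free sheaves are dense. Indeed, $\dim\cM_b(\Delta')$ exceeds the expected dimension by at most $h$ for any $\Delta'$, and equals it for large $\Delta'$. By the count at the end of the proof of Proposition~\ref{codim}, the locus where $E^{**}/E$ has length $\ell>0$ has codimension at least $(r-1)\ell-h$. When $\ell\leq h$ and $\Delta\gg0$, it has codimension at least $(r-1)\ell$.

Choose a smooth curve $C\in|mK|$ with $m$ large and divisible. Every locally free $E\in M$ has stable restriction to $C$, by Langer's restriction theorem \cite[Theorem 5.2]{La1}. Also $\Ext^1(E,E'(-C))=0$ for all locally free $E,E'\in M$. So restriction to $C$ is injective on the locally free locus.

Let $G$ range over bundles on $C$ of a suitable fixed rank and determinant with $\chi(E|_C\otimes G)=0$. The theta functions $\theta_G$ define a finite morphism from the moduli space of semistable bundles of determinant $Q|_C$ to a projective space \cite{Fa,Se}. On $M$ they are global sections of the single line bundle
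$$\mathcal L=\det R\Gamma(C,\cE|_C\otimes G)^{-1},$$
where $\cE$ is the universal sheaf on the stack. This bundle descends because scalars act trivially on it. Thus $\mathcal L$ is big on each component.

The line bundle $\det R\!\Hom(\cE,\cE)$ agrees with $\omega_M$ on the unobstructed locus, and hence everywhere by normality. For a family $\cE$ over a smooth projective curve, Grothendieck--Riemann--Roch gives
$$\deg\omega_M=\tfrac12\,\Delta(\cE)\cdot K,\qquad
\deg\mathcal L=\frac{\operatorname{rank}G}{2r}\,\Delta(\cE)\cdot mK .$$
Every map from such a curve to $M$ comes from a family, by Tsen's theorem. So $\omega_M$ is numerically a positive multiple of $\mathcal L$, and is big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sing}]
Take $\Delta$ large enough for Proposition~\ref{nash}. Let $t\in T$ represent $E$. Near $t$, embed $T$ with codimension $h(E)\leq h$ in a smooth variety $U$, and let $\fa\subset\cO_U$ be the preimage of $\Jac_T$. By Proposition~\ref{nash} and (F2), $\nu(\fa;q)=\nu(\fa_E;q)$ at $t$.

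For (1), apply Theorem~\ref{main} with $\lambda=N+h+2$, and fix $q\geq j$. Then $\nu(\fa;q)\geq(\lambda-1)q$ at $t$. By (F3) we may shrink $U$ so that this holds at every closed point. By (F5), $\lct(U,\fa)\geq\lambda-1$, and Lemma~\ref{jets} gives $\mld(\Sing T;T)\geq\lambda-h-2=N$ near $t$.

For (2), apply Theorem~\ref{main} with $\lambda=2h+1$, and let $p_0$ be the resulting $j$. For $p\geq p_0$ we have
$$\nu(\fa;p)\geq(2h+1)p-j\geq2hp>2h(E)(p-1).$$
By Lemma~\ref{freg}, $\widehat\cO_{T,t}$ is strongly $F$-regular, and hence so is $\cO_{T,t}$.
\end{proof}

\begin{thebibliography}{dFEM}
\bibitem[Ar]{Ar} I.~V. Artamkin, On deformation of sheaves, \emph{Math. USSR-Izv.} 32 (1989).
\bibitem[CM]{CM} R. Cluckers and M. Musta\c t\u a, An invariant detecting rational singularities via the log canonical threshold, arXiv:1901.08111.
\bibitem[dFEM]{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, Multiplicities and log canonical threshold, \emph{J. Algebraic Geom.} 13 (2004).
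\bibitem[Do]{Do} S.~K. Donaldson, Polynomial invariants for smooth four-manifolds, \emph{Topology} 29 (1990).
\bibitem[EM]{EM} L. Ein and M. Musta\c t\u a, Jet schemes and singularities, in \emph{Algebraic Geometry, Seattle 2005}, Part 2, AMS, 2009.
\bibitem[ES]{ES} G. Ellingsrud and S.~A. Str\o mme, On a cell decomposition of the Hilbert scheme of points in the plane, \emph{Invent. Math.} 91 (1988).
\bibitem[Fa]{Fa} G. Faltings, Stable $G$-bundles and projective connections, \emph{J. Algebraic Geom.} 2 (1993).
\bibitem[GL]{GL} D. Gieseker and J. Li, Moduli of high rank vector bundles over surfaces, \emph{J. Amer. Math. Soc.} 9 (1996).
\bibitem[Gl]{Gl} D. Glassbrenner, Strong $F$-regularity in images of regular rings, \emph{Proc. Amer. Math. Soc.} 124 (1996).
\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge, 2010.
\bibitem[Il]{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
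\bibitem[Ka]{Ka} N. Katz, Pinceaux de Lefschetz: th\'eor\`eme d'existence, SGA 7 II, Expos\'e XVII.
\bibitem[La1]{La1} A. Langer, Semistable sheaves in positive characteristic, \emph{Ann. of Math.} 159 (2004).
\bibitem[La2]{La2} A. Langer, Moduli spaces of sheaves in mixed characteristic, \emph{Duke Math. J.} 124 (2004).
\bibitem[La3]{La3} A. Langer, Moduli spaces and Castelnuovo--Mumford regularity of sheaves on surfaces, \emph{Amer. J. Math.} 128 (2006).
\bibitem[Li]{Li} J. Li, Kodaira dimension of moduli space of vector bundles on surfaces, \emph{Invent. Math.} 115 (1994).
\bibitem[MT]{MT} T.~S. Motzkin and O. Taussky, Pairs of matrices with property L. II, \emph{Trans. Amer. Math. Soc.} 80 (1955).
\bibitem[Mu]{Mu} M. Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities, \emph{Invent. Math.} 145 (2001).
\bibitem[MTW]{MTW} M. Musta\c t\u a, S. Takagi and K.-i. Watanabe, $F$-thresholds and Bernstein--Sato polynomials, in \emph{European Congress of Mathematics}, EMS, 2005.
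\bibitem[OG]{OG} K. O'Grady, Moduli of vector bundles on projective surfaces: some basic results, \emph{Invent. Math.} 123 (1996).
\bibitem[Se]{Se} C.~S. Seshadri, Vector bundles on curves, \emph{Contemp. Math.} 153 (1993).
\bibitem[TW]{TW} S. Takagi and K.-i. Watanabe, On $F$-pure thresholds, \emph{J. Algebra} 282 (2004).
\bibitem[Ya1]{Ya1} K. Yamada, The Kodaira dimension and singularities of moduli of stable sheaves on some elliptic surfaces, arXiv:1908.05027.
\bibitem[Ya2]{Ya2} K. Yamada, Perspective and open problems on birational properties and singularities of moduli scheme of sheaves on surfaces, arXiv:2404.05549.
\bibitem[Zhu]{Zhu} Z. Zhu, Log canonical thresholds in positive characteristic, \emph{Math. Z.} 287 (2017).
\bibitem[Zuo]{Zuo} K. Zuo, Generic smoothness of the moduli spaces of rank two stable vector bundles over algebraic surfaces, \emph{Math. Z.} 207 (1991).
\end{thebibliography}
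\end{document}
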